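# The Kobayashi reduction of real spherical complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex manifold $X$ which is homogeneous under a real Lie group $G$ has two natural equivariant quotients. One identifies points at Kobayashi distance zero. The other identifies points which are not separated by bounded holomorphic functions, and is a bounded homogeneous domain. It is an old problem to decide whether they agree.

We prove that they do whenever $X$ is real spherical, i.e., whenever an amenable subgroup of $G$ has an open orbit. No pseudoconvexity, algebraicity or invariant Hermitian metric is assumed. In particular, the Kobayashi pseudodistance of such a manifold vanishes identically if and only if every bounded holomorphic function is constant.

The main tool is a lifting theorem for holomorphic discs in a tower of tube bundles.

## 1 Introduction

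Let $X$ be a connected complex manifold on which a connected real Lie group $G$ acts transitively by holomorphic transformations, and let $d_X$ be its Kobayashi pseudodistance. If $d_X$ is a distance, then $X$ is biholomorphic to a bounded homogeneous domain. This was conjectured by Kobayashi and proved by Nakajima ([N]).

In general the relation $d_X(x,y)=0$ defines an equivariant fibration $f:X\to M=G/I$, the *Kobayashi reduction*. By construction it is only a map of real manifolds. The bounded holomorphic functions define a second fibration $\pi:X\to D$, which is holomorphic and whose base is a bounded homogeneous domain (see §2.2). The problem, which goes back to [K], is whether $M$ is a hyperbolic complex manifold with $f$ holomorphic. By Nakajima's theorem this amounts to asking whether $f=\pi$.

This question was taken up by Gilligan ([G]) and Winkelmann ([W1]). In [G] it is stated that the fibers of $f$ are connected complex submanifolds and that, under an additional hypothesis on $I$, the base has an invariant complex structure. If moreover the fibers are compact, it is a bounded domain. We do not use these statements. For solvable $G$ our theorem may overlap with [W1], and we claim no priority in that case.

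Call a connected Lie group *amenable* if its Levi factor is compact, and call $X$ *real spherical* if some connected amenable subgroup of $G$ has an open orbit. This is the case if a minimal parabolic subgroup, taken to contain the radical, has an open orbit. Thus the class contains every homogeneous complex manifold of an amenable group. It also contains every affine symmetric space with an invariant complex structure (see [M]), and the tube over any open orbit of a linear reductive group which is a symmetric space, convex or not.

**Theorem** (see 5.3.1). *If $X$ is real spherical, then $d_X(x,y)=0$ if and only if $\pi(x)=\pi(y)$. Thus the Kobayashi reduction is a holomorphic submersion with connected fibers onto a bounded homogeneous domain.*

We do not settle the problem for manifolds which are not real spherical. The obstacle is indicated at the end of the paper.

The following example (cf. [W1], [W2]) shows what has to be proved. The domain
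$$X=\{(\tau,z,w):\operatorname{Im}\tau>0,\ \rho:=\operatorname{Im}w-\operatorname{Im}\tau\operatorname{Im}z>0\}$$
is homogeneous under a solvable affine group, and $\pi=\tau$ by Bochner's tube theorem. The fibers are products of $\mathbb C$ with a half-plane, and $\rho$ is constant on every entire curve. So the vanishing of $d_X$ on the fibers can be detected neither inside the fibers nor by entire curves. It is caused by small discs near concave boundary points.

In general such discs are only visible in quotients of $X$, and they must be lifted. This is done in §3. In §4 we divide by ideals along which $d_X$ vanishes, and show that the process can only stop at a pseudoconvex bundle of half-planes. In §5 such a bundle is shown to produce a bounded holomorphic function on all of $X$.

## 2 The two reductions

In this section $X=G/H$ is arbitrary. The action, the complex structure and all invariant tensors are real-analytic. Elements of a Lie algebra are identified with the vector fields which they induce.

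### 2.1 An invariant metric

**Lemma 2.1.1.** *The base $M$ of the Kobayashi reduction has a $G$-invariant Riemannian metric.*

*Proof.* The pseudodistance descends to an invariant distance $d$ on $M$, which in local coordinates is at most a multiple of the Euclidean distance. Let $\mathcal B_m\subset T_m^*M$ be the set of differentials of those functions which are $1$-Lipschitz for $d$ and differentiable at $m$. These sets are bounded and are permuted by $G$. Their annihilators therefore form a smooth subbundle of $TM$.

Let $V$ be a local section of this subbundle near $m$. By Rademacher's theorem the locally Lipschitz function $d(m,\cdot)$ is annihilated by $V$ almost everywhere. It is therefore constant on the integral curves of $V$, and $V(m)=0$. Hence $\mathcal B_m$ spans $T^*_mM$, and the linear isotropy group is relatively compact. ∎

### 2.2 Bounded holomorphic functions

The following is known. We recall the argument.

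**Proposition 2.2.1.** *The bounded holomorphic functions define an equivariant holomorphic submersion $\pi:X\to D$ with connected fibers onto a bounded homogeneous domain, possibly a point.*

*Proof.* The equivalence relation is closed and invariant, so it is given by a homogeneous fibration $\pi:X\to D$. The differentials of the bounded functions span a bundle of constant rank $k$. Its annihilator defines a holomorphic foliation whose leaves are the components of the fibers. Thus $k$ functions with independent differentials descend to local coordinates on $D$, in which all the others are holomorphic.

The homogeneous complex manifold $D$ is separated by bounded holomorphic functions, so it is hyperbolic. By [N] it is a bounded homogeneous domain. Such a domain is contractible ([VGP]), and hence the fibers are connected. ∎

## 3 Lifting holomorphic discs

In §3 and §4, $P$ is a simply connected amenable group acting transitively on a complex manifold $Z$, and $d\le d_Z$ is a $P$-invariant pseudodistance. The sets $\{d(z,\cdot)=0\}$ are called *null classes*. They are the fibers of a homogeneous fibration, hence submanifolds.

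Let $\mathfrak r$ be the radical of $\mathfrak p$ and $\mathfrak u:=[\mathfrak p,\mathfrak r]$. The ideal $\mathfrak u$ acts nilpotently on $\mathfrak p$, and on $\mathfrak p/\mathfrak u$ all eigenvalues of $\operatorname{ad}\mathfrak p$ are imaginary.

**Definition.** An ideal $\mathfrak n\subset\mathfrak u$ of $\mathfrak p$ is *null* if for all $\xi\in\mathfrak n$ the fields $\xi$ and $J\xi$ are tangent to the null classes.

Sums of null ideals are null, so there is a largest one.

### 3.1 An algebraic model

Fix $z_0\in Z$ and let $\mathfrak q$ be the kernel of the complex linear map $\mathfrak p^{\mathbb C}\to T_{z_0}Z$. It is a subalgebra with $\mathfrak p+\mathfrak q=\mathfrak p^{\mathbb C}$, or equivalently $\mathfrak q+\bar{\mathfrak q}=\mathfrak p^{\mathbb C}$.

By $\Delta$ we denote a closed disc centered at $0$ with coordinate $t$. Maps on $\Delta$ are defined in a neighborhood of it, and $\bar\partial=\partial/\partial\bar t$. A smooth map $\gamma:\Delta\to P$ is a *$\mathfrak q$-frame* if $\gamma^{-1}\bar\partial\gamma\in\mathfrak q$. This means that $\gamma\cdot z_0$ is holomorphic. Every holomorphic disc has a frame.

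Let $\widehat P^{\mathbb C}\subset GL(\mathfrak p^{\mathbb C})$ be the Zariski closure of $\operatorname{Ad}P$, let $\hat{\mathfrak p}$ be the Lie algebra of its real points, and let $\widehat P$ be the corresponding simply connected group. Then $[\hat{\mathfrak p},\hat{\mathfrak p}]=[\operatorname{ad}\mathfrak p,\operatorname{ad}\mathfrak p]$, and $\hat{\mathfrak p}$ preserves every ideal of $\mathfrak p$ (see [B] for the facts on algebraic groups). Let $\widehat Q$ be the identity component of the stabilizer of $\mathfrak q$ in $\widehat P^{\mathbb C}$.

Let $H^\circ$ and $H'$ be the identity components of the stabilizers in $P$ of $z_0$ and of $\mathfrak q$. The normalizer fibration $P/H^\circ\to P/H'$ is a holomorphic principal bundle whose group is the connected complex Lie group $H'/H^\circ$ (see [HO]). The pull-back of $d$ vanishes on its fibers, and all discs lift. So $d$ descends to $P/H'$ and is again dominated by the Kobayashi pseudodistance.

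The center of $\mathfrak p$ acts trivially on $P/H'$. Its intersection with $\mathfrak u$ is therefore null. For the results of §4 we may consequently replace $Z$ by $P/H'$ and $\mathfrak p$ by $\operatorname{ad}\mathfrak p$. From now on, then, $Z$ is simply connected, $\mathfrak p$ is an ideal of $\hat{\mathfrak p}$, and $\mathfrak q=\hat{\mathfrak q}\cap\mathfrak p^{\mathbb C}$.

An ideal $\mathfrak n\subset\mathfrak u$ corresponds to a unipotent normal subgroup $N^{\mathbb C}$ of $\widehat P^{\mathbb C}$. Put
$$Q_{\mathfrak n}:=\widehat QN^{\mathbb C},\qquad \mathfrak q_{\mathfrak n}:=\hat{\mathfrak q}+\mathfrak n^{\mathbb C},\qquad\mathfrak h_{\mathfrak n}:=\mathfrak q_{\mathfrak n}\cap\hat{\mathfrak p}.$$
Since $Q_{\mathfrak n}$ is algebraic, $\mathfrak h_{\mathfrak n}$ defines a closed connected subgroup $H_{\mathfrak n}\subset \widehat P$. Let $Z_{\mathfrak n}$ be the $P$-orbit of the base point in $\widehat Z_{\mathfrak n}:=\widehat P/H_{\mathfrak n}$.

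**Lemma 3.1.1.** *The algebra $\mathfrak q_{\mathfrak n}$ defines an invariant complex structure on $\widehat Z_{\mathfrak n}$, for which $Z_{\mathfrak n}$ is a complex submanifold, and $Z_0=Z$. For $\mathfrak n\subset\mathfrak n'$ the fibers of $\widehat Z_{\mathfrak n}\to\widehat Z_{\mathfrak n'}$ are orbits of subgroups of $P$.*

*Proof.* The sum of $\hat{\mathfrak q}$ and its conjugate contains $\mathfrak p^{\mathbb C}$, hence the derived algebra of $\hat{\mathfrak p}^{\mathbb C}$. Modulo the derived algebra it is a sum of algebraic subalgebras in a commutative group, so it is algebraic. By Zariski density it equals $\hat{\mathfrak p}^{\mathbb C}$. This gives the complex structures.

The group $PH_0$ is connected and normal in $\widehat P$, hence closed and simply connected. Thus $Z_0$ is simply connected and equals $Z$. Finally, $\mathfrak n'^{\mathbb C}\subset\mathfrak p+\mathfrak q$ implies $\mathfrak h_{\mathfrak n'}=(\mathfrak h_{\mathfrak n'}\cap\mathfrak p)+\mathfrak h_0$. ∎

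In particular, $\mathfrak n$ is null if and only if $d$ descends to $Z_{\mathfrak n}$.

The linear image of $\widehat P$ has the form $(K\times A)\ltimes\widehat U$, where $K$ is compact and connected, $A$ is the identity component of a split torus, and $\widehat U$ is unipotent. Let
$$\kappa:\widehat P\to K$$
be the projection. It is trivial on unipotent subgroups and on identity components of split tori.

### 3.2 Layers

By a *layer* we mean an irreducible $\mathfrak p$-module $\mathfrak m=\mathfrak n'/\mathfrak n$, where $\mathfrak n\subset\mathfrak n'\subset\mathfrak u$ are ideals. On it $\widehat U$ acts trivially and $A$ acts by scalars. Thus
$$\operatorname{Ad}(g)|_{\mathfrak m}=e^{\chi(g)}\kappa(g) \tag{1}$$
for a real character $\chi$, whose differential we also denote by $\chi$.

The space $E:=Q_{\mathfrak n'}/Q_{\mathfrak n}$ is a quotient vector space of $\mathfrak m^{\mathbb C}$. The group $Q_{\mathfrak n'}$ acts on it affinely, with linear part induced by $\operatorname{Ad}$. By (1), $H:=H_{\mathfrak n'}$ acts by similarities of ratio $e^\chi$. Since $\mathfrak h_{\mathfrak n'}+\mathfrak q_{\mathfrak n}=\mathfrak q_{\mathfrak n'}$, the orbit $\Omega:=H\cdot0$ is open. It is covered by the fiber $F=H/H_{\mathfrak n}$ of $Z_{\mathfrak n}\to Z_{\mathfrak n'}$.

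The linear image of $H$ decomposes in the same way as $(K_H\times A_H)\ltimes U_H$. Maps from a disc to this group will tacitly be lifted to $H$. The group $U_H$ acts by the translations in a real subspace $L\subset E$, which contains the image of $\mathfrak m$. The reductive group $K_H\times A_H$ fixes a point $e\in E$. Put $V:=E/L$, and write $\operatorname{pr}$ for the real linear projections of $E$ and $\mathfrak m^{\mathbb C}$ to $V$.

**Lemma 3.2.1 (Shape of the fibers).** *We have $\Omega=\{v:\operatorname{pr}(v-e)\in\Omega_V\}$, where one of the following holds.*

1. *$V=0$ and $\Omega=E$.*
2. *$\dim V=1$ and $\Omega_V$ is an open half-line.*
3. *$\dim V\ge2$, $\Omega_V=V\smallsetminus\{0\}$, and $K_H$ is transitive on the spheres in $V$.*

*In the last two cases $A_H$ acts by non-trivial homotheties with center $e$, and the translations in $L$ are induced by $\mathfrak h_{\mathfrak n'}\cap\mathfrak p$.*

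*Proof.* The set $\Omega_V=K_HA_H\cdot\operatorname{pr}(-e)$ is open. Here $K_H$ acts orthogonally and $A_H$ acts by positive scalars, which leaves the three possibilities. In the presence of a homothety the translations are commutators. ∎

For $\nu\in\mathfrak q_{\mathfrak n'}$ let $\nu\cdot v$ be the value at $v$ of the corresponding affine vector field.

**Lemma 3.2.2 (The lifting equation).** *Let $\gamma$ be a $\mathfrak q_{\mathfrak n'}$-frame in $\widehat P$, let $\nu=\gamma^{-1}\bar\partial\gamma$, and let $h:\Delta\to H$ be smooth. Then $\gamma h$ is a $\mathfrak q_{\mathfrak n}$-frame if and only if $v=h\cdot0$ satisfies*
$$\bar\partial v+\nu\cdot v=0. \tag{2}$$
*This equation has a solution $\Delta\to E$. To any solution one may add the image of $\operatorname{Ad}(\gamma^{-1})s$, for any holomorphic $s:\Delta\to\mathfrak m^{\mathbb C}$.*

*Proof.* The condition on $\gamma h$ is that the field $\operatorname{Ad}(h^{-1})\nu+h^{-1}\bar\partial h$ vanishes at $0$. Applying $h$ gives (2). Lift $\nu\cdot0$ to a smooth map $b:\Delta\to\mathfrak m^{\mathbb C}$. Then $v=\operatorname{Ad}(\gamma^{-1})s$ solves (2) as soon as $\bar\partial s=-\operatorname{Ad}(\gamma)b$. This proves the remaining statements. ∎

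### 3.3 Frames of Iwasawa type

We need solutions of (2) with values in $\Omega$. The difficulty is that $\kappa\circ\gamma$ rotates the cone $\Omega_V$. We therefore restrict this rotation.

Call a connected solvable subgroup $S\subset K^{\mathbb C}$ *positive* if its elements have positive eigenvalues in every holomorphic representation of $K^{\mathbb C}$. An example is the solvable factor of an Iwasawa decomposition $K^{\mathbb C}=KS$.

**Definition.** A smooth map $k:\Delta\to K$ is *of Iwasawa type* if there are a holomorphic map $\Gamma:\Delta\to K^{\mathbb C}$ and a positive subgroup $S$ such that $k^{-1}\Gamma$ has values in $S$.

This class contains the constants. It is preserved by right translations and by homomorphisms of compact groups.

**Proposition 3.3.1 (Lifting).** *Let $\mathfrak n'\subset\mathfrak u$ be an ideal and let $k:\Delta\to K$ be of Iwasawa type. There is an $\varepsilon>0$ with the following property. If a holomorphic disc $\Delta\to Z_{\mathfrak n'}$ has a frame $\gamma$ in $\widehat P$ with $\kappa\circ\gamma$ uniformly $\varepsilon$-close to $k$, then it lifts holomorphically to $Z$.*

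*Proof.* We use induction on $\dim\mathfrak n'$. Choose a layer $\mathfrak m=\mathfrak n'/\mathfrak n$. It suffices to find $k_1\in K$, independent of $\gamma$, such that for small $\varepsilon$ there is a $\mathfrak q_{\mathfrak n}$-frame $\gamma h$ with $\kappa(\gamma h)$ as close to $kk_1$ as we wish. By Lemma 3.1.1 the lifted disc then lies in $Z_{\mathfrak n}$.

Let $v_1$ solve (2). If $V=0$, write $v_1=h\cdot0$ with $h$ in $U_H$ and take $k_1=1$.

Let $V\ne0$. Choose a basis of $\mathfrak m^{\mathbb C}$ in which $S$ is upper triangular, and let $w$ be the first basis vector with $\operatorname{pr}(\mathbb Cw)\neq0$. After multiplying $w$ by a complex number we have $\operatorname{pr}(w)\in\Omega_V$. Since the diagonal entries of $S$ are positive,
$$\operatorname{pr}(Sw)\subset\mathbb R_{>0}\operatorname{pr}(w). \tag{3}$$
For $R>0$ consider the solution
$$v=v_1+R\operatorname{Ad}(\gamma^{-1})\Gamma w=v_1+Re^{-\chi(\gamma)}\big(\kappa(\gamma)^{-1}k\big)\big(k^{-1}\Gamma\big)w .$$
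First take $\varepsilon$ small, independently of $\gamma$, and then take $R$ large. By (3) and the compactness of $\Delta$, the vector $\operatorname{pr}(v-e)$ is then nowhere zero, and its direction is uniformly close to that of $\operatorname{pr}(w)$.

Fix $h_1\in K_H$ taking the direction of $\operatorname{pr}(-e)$ to that of $\operatorname{pr}(w)$. We can write $v=h\cdot0$ with $h=u\,a\,h_2h_1$. Here $u$ and $a$ are smooth maps to $U_H$ and $A_H$, and $h_2$ is a smooth map to a small neighborhood of $1\in K_H$. Then $\kappa(\gamma h)=\kappa(\gamma)\kappa(h_2)\kappa(h_1)$, so $k_1=\kappa(h_1)$ has the required property. ∎

**Corollary 3.3.2.** *Let $\mathfrak n$ be null. If an entire curve in $Z_{\mathfrak n}$ has a frame $\gamma$ with $\kappa\circ\gamma$ of Iwasawa type on every disc, then $d$ vanishes along the curve.*

*Proof.* The curve lifts to $Z$ over discs of arbitrarily large radius, and $d\le d_Z$. ∎

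## 4 Null ideals

Let $\mathfrak n$ be null and let $\mathfrak m=\mathfrak n'/\mathfrak n$ be a layer. We keep the notation of §3.2. Then $\mathfrak n'$ is null if and only if $d$ vanishes on $F$. On $\Omega$ and $F$ we use the function $r(v):=|\operatorname{pr}(v-e)|$, which $h\in H$ multiplies by $e^{\chi(h)}$.

### 4.1 Entire curves

**Lemma 4.1.1 (Contraction).** *If $r$ is not constant on some null class in $F$, then $d$ vanishes on the orbits of the translation group $L$ in $F$.*

*Proof.* By Lemma 3.1.1 there are $x\in F$ and $h\in H$, coming from $P$, with $d(x,hx)=0$ and $\chi(h)<0$. Then $d(x,h^jx)=0$ for all $j$. By Lemma 3.2.1 the translations preserve $d$. Denoting the linear part of $h$ by $h_*$, we obtain for $l\in L$
$$d(x,x+l)=d(h^jx,h^jx+h_*^jl)=d(x,x+h_*^jl)\longrightarrow0 .$$
By homogeneity the same holds at every point. ∎

**Proposition 4.1.2.** *If $\dim V\ne1$, then $\mathfrak n'$ is null.*

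*Proof.* If $V=0$, every complex line in $E$ has a frame in $U_H$, and Corollary 3.3.2 applies.

Let $\dim V\ge2$ and let $K_H^{\mathbb C}=K_HS$ be an Iwasawa decomposition. As in the preceding section, choose $w\in E$ with $\operatorname{pr}(w)\ne0$ which satisfies (3). The complex orbit $O:=e+K_H^{\mathbb C}w$ then lies in $\Omega$.

For an entire map $\Gamma$ to $K^{\mathbb C}_H$ let $k$ be its $K_H$-component. The curve $e+\Gamma w$ has a frame $u\,a\,k\,h_1$, with $u$ in $U_H$, $a$ in $A_H$ and $h_1$ constant. By Corollary 3.3.2, $d$ vanishes along it.

For suitable $\eta\in\mathfrak k_H$ the harmonic map $t\mapsto\operatorname{pr}(\exp(t\eta)w)$ is non-constant, hence unbounded. So there is a point $e+gw$ at which $r|_O$ has non-zero differential. Its tangent space projects onto $V$, because $K_H$ is transitive on spheres. Using the curves $\Gamma=\exp(t\eta)g$, $\eta\in\mathfrak k_H^{\mathbb C}$, and Lemma 4.1.1, we find a null class in $F$ whose tangent space is all of $E$. Hence $d=0$ on $F$. ∎

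**Proposition 4.1.3.** *If $\mathfrak u$ is null, then $d=0$.*

*Proof.* Modulo $U=\exp\mathfrak u$, the vector group $B=\widehat U/U$ is central. Thus $\hat{\mathfrak p}/\mathfrak u$ is the Lie algebra of $K\times A\times B$. Let $Q'\subset K^{\mathbb C}\times A^{\mathbb C}\times B^{\mathbb C}$ be the connected algebraic subgroup with Lie algebra $\mathfrak q'=\mathfrak q_{\mathfrak u}/\mathfrak u^{\mathbb C}$. The fact that $\mathfrak q'+\bar{\mathfrak q}'$ is the full Lie algebra has three consequences.

- The image of $Q'$ in $A^{\mathbb C}$ is everything, because subtori of a split torus are defined over $\mathbb R$.
- Its image in $B^{\mathbb C}$ spans $B^{\mathbb C}$ over $\mathbb R$ together with $B$.
- Its image in $K^{\mathbb C}$ is parabolic, because $K$ has an open, compact orbit in the quotient.

Let $B'=TN'$ be a Borel subgroup of $Q'$, with maximal torus $T$ and unipotent radical $N'$. Let $T_+\subset T$ be the subgroup on which all characters are positive. The group $S'=T_+N'$ lies in $K^{\mathbb C}\times A\times B^{\mathbb C}$ and projects onto an Iwasawa factor $S$ of $K^{\mathbb C}$. Now $N'$ has the same image in $B^{\mathbb C}$ as $Q'$, while $T_+[B',B']$ maps onto $S$ and trivially to $B^{\mathbb C}$. Hence
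$$K^{\mathbb C}\times A\times B^{\mathbb C}=(K\times A\times B)\,S' .$$

Given $\nu\in(\mathfrak p/\mathfrak u)^{\mathbb C}$, choose $\nu'\in\mathfrak q'$ with the same component in the Lie algebra of $A^{\mathbb C}$. Decompose smoothly
$$\exp(t\nu)\exp(-t\nu')=\gamma(t)s(t),\qquad\gamma(t)\in K\times A\times B,\quad s(t)\in S',\quad \gamma(0)=1.$$
A lift of $\gamma$ to $\widehat P$ starting at $1$ is a $\mathfrak q_{\mathfrak u}$-frame, and $\kappa\circ\gamma$ is of Iwasawa type. The corresponding entire curve covers $\exp(t\nu)Q'$. It is therefore tangent to the $P$-orbits and lies in $Z_{\mathfrak u}$. Its initial vector is arbitrary, so Corollary 3.3.2 gives the result. ∎

### 4.2 Half-spaces

Now let $\dim V=1$, so that $F=\Omega$. Since $\operatorname{pr}$ vanishes on $\mathfrak m$, we may normalize $r=1+\operatorname{Im}\lambda$ and $\Omega=\{r>0\}$. Here $\lambda\in\mathfrak m^*$ is extended complex linearly. Choose $\zeta\in\mathfrak m$ with $\lambda(\zeta)=1$.

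Let $\gamma$ be a $\mathfrak q_{\mathfrak n}$-frame with values in $P$ and $\gamma(0)=1$. Then $v=0$ solves (2). Hence so does $\operatorname{Ad}(\gamma^{-1})s$ for every holomorphic $s$. Put
$$r_s:=1+\operatorname{Im}\lambda\big(\operatorname{Ad}(\gamma^{-1})s\big).$$
The next lemma is an equivariant form of the familiar incompleteness of the Kobayashi metric at concave boundary points (cf. [Kr]).

**Lemma 4.2.1 (Concavity).** *Suppose that $r_s(0)=0$, $dr_s(0)=0$ and $\partial\bar\partial r_s(0)>0$ for some $\gamma$ and $s$. Then $\mathfrak n'$ is null.*

*Proof.* After adding a multiple of $t^2\zeta$ to $s$, we have $r_s=c|t|^2+O(|t|^3)$ with $c>0$. Shrink and rescale the disc so that $r_s>0$ for $t\ne0$, so that $\lambda(\operatorname{Ad}(\gamma^{-1})\zeta)>0$, and so that $\kappa\circ\gamma$ is close enough to $k\equiv1$ for Proposition 3.3.1 to apply to $\mathfrak n$.

For $\sigma>0$ the solution $v_\sigma=\operatorname{Ad}(\gamma^{-1})(s+i\sigma\zeta)$ has values in $\Omega$. It defines a holomorphic disc $\varphi_\sigma=\gamma\cdot v_\sigma$ in $Z_{\mathfrak n}$. This disc has a frame $\gamma h$ with $h$ in $A_HU_H$, so it lifts to $Z$. Therefore
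$$d(\varphi_\sigma(0),\varphi_\sigma(t))\le d_\Delta(0,t).$$
For each $t\neq0$ the points $\varphi_\sigma(t)$ converge in $Z_{\mathfrak n}$ as $\sigma\to0$. Letting first $\sigma$ and then $t$ tend to $0$, we obtain for every $\mu>0$
$$\lim_{\sigma\to0}d\big(\varphi_\sigma(0),\varphi_{\mu\sigma}(0)\big)=0 .$$

The point $\varphi_\sigma(0)=s(0)+i\sigma\zeta$ lies in $\Omega$ and has $r=\sigma$. Move it to $0$ by a similarity coming from $P$, necessarily of ratio $1/\sigma$. Then $\varphi_{\mu\sigma}(0)$ is moved to a point of norm $|\mu-1||\zeta|$ with $r=\mu$. Passing to a limit, we see that $r$ takes every positive value on the null class of $0$. The level sets of $r$ are the $L$-orbits, so Lemma 4.1.1 completes the proof. ∎

**Theorem 4.2.2.** *Let $\mathfrak n$ be the largest null ideal and let $\mathfrak m=\mathfrak n'/\mathfrak n$ be a layer. Then $\mathfrak m=\mathbb R\zeta$ is one-dimensional, and $\chi$ is non-trivial on $P$. The formula $\rho(g\cdot z_0)=e^{\chi(g)}$ defines a plurisuperharmonic function on $Z_{\mathfrak n}$ with $d\rho(J\zeta)=1$. The field $J\zeta$ is nowhere tangent to the null classes.*

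*Proof.* Since $\mathfrak n'$ is not null, $\dim V=1$ by Proposition 4.1.2.

Let $b\in\ker\lambda\subset\mathfrak m^{\mathbb C}$ and $\nu\in\mathfrak q$. Choose $\gamma$ with $\gamma^{-1}\bar\partial\gamma(0)=\nu$, and put $s=-i\zeta+t(\alpha\zeta+\beta b)$. Then $r_s(0)=0$, and $\alpha\in\mathbb C$ can be chosen independently of $\beta$ so that $dr_s(0)=0$. The term containing $\beta$ contributes $-\operatorname{Im}\big(\beta\lambda([\nu,b])\big)$ to $\partial\bar\partial r_s(0)$. Since $\beta$ is arbitrary, Lemma 4.2.1 forces $\lambda([\nu,b])=0$.

Thus $\ker\lambda$ is stable under $\mathfrak q$. Being defined over $\mathbb R$, it is stable under $\mathfrak q+\bar{\mathfrak q}=\mathfrak p^{\mathbb C}$. By irreducibility it is zero, and $\mathfrak m=\mathbb R\zeta$.

The group $H_{\mathfrak n}$ fixes $0\in\Omega$, so $\chi$ vanishes on it and $\rho$ is well defined. On $F$ we have $\rho=r$. Hence $\chi\ne0$ on $P$, and the $P$-invariant function $d\rho(J\zeta)$ equals $1$. For a holomorphic function $\psi$ and $s=\psi\zeta$ we have
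$$e^{\chi(\gamma)}r_s=\rho(\gamma\cdot z_0)+\operatorname{Im}\psi .$$
If $\rho(\gamma\cdot z_0)$ had positive Laplacian at $0$, a suitable affine $\psi$ would satisfy the hypothesis of Lemma 4.2.1. So $\rho$ is plurisuperharmonic.

Finally, if $J\zeta$ were tangent to a null class at one point, it would be so everywhere. Lemma 4.1.1 would then give $d=0$ on the half-plane $F$. ∎

## 5 Bounded functions and the characterization of the reduction

### 5.1 A map to the Siegel half-space

Write the points of the Siegel half-space $\mathbb H_{m+1}$, $m\ge0$, as $\begin{pmatrix}\tau&z\\ z^T&w\end{pmatrix}$ with $\tau\in\mathbb H_m$. The function
$$\rho_0:=\operatorname{Im}w-\operatorname{Im}z^T(\operatorname{Im}\tau)^{-1}\operatorname{Im}z$$
is positive and plurisuperharmonic. The parabolic subgroup of $Sp_{2m+2}(\mathbb R)$ which normalizes $\mathbb R\partial_w$ acts transitively and multiplies $\rho_0$ by a character. Its Lie algebra is
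$$\mathfrak j=(\mathbb R\delta\oplus\mathfrak{sp}_{2m})\ltimes\mathfrak{heis}.$$
Here $\delta=\frac12z\cdot\partial_z+w\partial_w$, and $\mathfrak{heis}$ is spanned by $\partial_w$ and the fields
$$T_\beta=\beta\cdot\partial_z,\qquad T'_\beta=(\tau\beta)\cdot\partial_z+2(\beta\cdot z)\partial_w,\qquad\beta\in\mathbb R^m.$$

The grading used below comes from the theory of $j$-algebras ([VGP], [DN]). Since our Levi form may be degenerate, negative degrees must be excluded by a separate argument.

**Proposition 5.1.1.** *In the situation of Theorem 4.2.2 there are a homomorphism $\mathfrak p\to\mathfrak j$, for some $m$, and an equivariant holomorphic map $\Phi$ from a neighborhood of the base point of $Z_{\mathfrak n}$ to $\mathbb H_{m+1}$. The image of $\mathfrak p$ contains $\mathfrak{heis}$, the element $\zeta$ is mapped to $\partial_w$, and $\rho=\rho_0\circ\Phi$.*

*Proof.* We work modulo $\mathfrak n$ and write $\mathfrak q$ for the complex isotropy algebra of $Z_{\mathfrak n}$. Thus $[\eta,\zeta]=\chi(\eta)\zeta$ for $\eta\in\mathfrak p$. Define $\theta\in\mathfrak p^*$ by $\theta(\eta)=d\rho(J\eta)(z_0)$. The invariant form $2\partial\log\rho$ is given by $\chi-i\theta$, which therefore vanishes on $\mathfrak q$. Put
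$$\mathfrak b:=e^{-i\operatorname{ad}\zeta}\mathfrak q=\{\nu+i\chi(\nu)\zeta:\nu\in\mathfrak q\}.$$
This subalgebra is annihilated by $\theta$. Since $\theta(\zeta)=1$, we have $\mathfrak b+\bar{\mathfrak b}=(\ker\theta)^{\mathbb C}$.

By the Maurer–Cartan equation, the Levi form of $\rho$ on the $(1,0)$-vector defined by $\bar\nu$, $\nu\in\mathfrak q$, is
$$-\tfrac i2\theta([\bar\nu,\nu])+|\chi(\nu)|^2=-\tfrac i2\theta([\bar\nu_0,\nu_0]),\qquad\nu_0=\nu+i\chi(\nu)\zeta .$$
Hence
$$i\,\theta([\bar\nu_0,\nu_0])\ge0\qquad\text{for all }\nu_0\in\mathfrak b. \tag{4}$$
Choose $\xi\in\mathfrak p$ with $\xi-i\zeta\in\mathfrak q$. Then $\chi(\xi)=1$ and $\xi\in\mathfrak b\cap\bar{\mathfrak b}$, so $\theta\circ\operatorname{ad}\xi=\theta$. Dividing by the largest ideal contained in $\ker\theta$, we may assume that this ideal is zero.

*Step 1: The grading.* Decompose $\mathfrak p=\bigoplus\mathfrak p_s$ according to the real parts $s$ of the eigenvalues of $\operatorname{ad}\xi$. The algebra $\mathfrak b$ is graded and $\theta$ is supported on $\mathfrak p_1$. For $s\ne\frac12$ the semidefinite form (4) vanishes on $\mathfrak b_s$, so $\mathfrak b_s$ lies in its kernel. Moreover $\mathfrak b$ is isotropic for $\omega:=\theta([\cdot,\cdot])$. Hence the radical $\mathfrak l$ of $\omega|_{\ker\theta}$ contains all graded pieces of $\ker\theta$ of degree $\neq\frac12$. We may therefore write
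$$\mathfrak p=W\oplus\mathbb R\zeta\oplus\mathfrak l$$
with a symplectic subspace $W\subset\mathfrak p_{1/2}$.

The span of $\theta$ and $\chi$ is stable under $\zeta$ and $\mathfrak l$. The submodule of $\mathfrak p^*$ generated by $\theta$ is all of $\mathfrak p^*$, because its annihilator is an ideal in $\ker\theta$. By the Poincaré–Birkhoff–Witt theorem, $\mathfrak p^*$ is thus spanned by $\chi$ and the forms
$$\theta\circ\operatorname{ad}w_1\cdots\operatorname{ad}w_l,\qquad l\ge0,\quad w_j\in W .$$
It follows that only the degrees $1-l/2$ occur, that $\mathfrak p_1=\mathbb R\zeta$ and $\mathfrak p_{1/2}=W$, and that $\mathfrak p_0$ acts faithfully on the Heisenberg algebra $W\oplus\mathbb R\zeta$. The space $\Lambda:=\mathfrak b\cap W^{\mathbb C}$ is isotropic with $\Lambda+\bar\Lambda=W^{\mathbb C}$. So it is Lagrangian, and (4) is positive definite on it.

*Step 2: Hamiltonians.* For $\eta\in\mathfrak p':=\ker\chi$ define a polynomial on $W$ by
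$$C_\eta(x):=\theta(e^{-\operatorname{ad}x}\eta).$$
The operators $\operatorname{ad}x$, $x\in W$, commute on $\mathfrak p'$. Hence the derivative of $C_\eta$ in the direction $x$ is $-C_{[x,\eta]}$. By Step 1, $\eta\mapsto C_\eta$ embeds $\mathfrak p'_{1-l/2}$ in the homogeneous polynomials of degree $l$.

The stabilizer of $\theta|_{\mathfrak p'}$ in $\mathfrak p'$ is $\mathbb R\zeta+(\mathfrak l\cap\mathfrak p')$. So $x\mapsto\theta\circ e^{-\operatorname{ad}x}$ maps $W$ diffeomorphically onto an open part of the coadjoint orbit. The Kirillov form pulls back to a translation invariant form, which up to sign is $\omega$. Consequently $\{C_\eta,C_{\eta'}\}=C_{[\eta,\eta']}$. If $\eta\in\mathfrak b\cap\mathfrak p'^{\mathbb C}$, then $C_\eta$ vanishes on $\Lambda$, because $\mathfrak b$ is a subalgebra annihilated by $\theta$.

*Step 3: There are no negative degrees.* Suppose that the largest $l$ with $\mathfrak p_{1-l/2}\ne0$ is at least $3$. Choose $0\ne\eta\in\mathfrak b_{1-l/2}$ and put $C=C_\eta$. Then $\{C,\bar C\}=0$, because $2l-2>l$.

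The pieces of non-zero degree lie in the image of $\mathfrak u$. So the derivatives of $C$ of order $l-2$ are complex combinations of Hamiltonians of a subalgebra of $\mathfrak{sp}(W)$ which consists of nilpotent maps. By Engel's theorem and the Iwasawa decomposition of $Sp(W)$, there are symplectic coordinates with $\Lambda=\{y=ix\}$ in which these Hamiltonians are combinations of the $x_jx_k$ and of the $x_jy_k$ with $j<k$.

Every monomial of $C$ is therefore either free of $y$, or is $y_k$ times a monomial in $x_1,\dots,x_{k-1}$. Since $C$ vanishes on $\Lambda$,
$$C=\sum_k(y_k-ix_k)\,B_k(x_1,\dots,x_{k-1}).$$
Let $k$ be the first index with $B_k\ne0$. At the real points with $y=0$ and $x_j=0$ for all $j\ge k$, we have $\partial_{y_j}C=B_j$ and $\partial_{x_j}C=-iB_j$ for every $j$. At these points
$$0=\{C,\bar C\}=\pm2i\sum_j|B_j|^2 .$$
Since $B_k$ depends only on $x_1,\dots,x_{k-1}$, it vanishes identically. This is a contradiction.

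*Step 4: The map.* We now have $\mathfrak p=\mathfrak p_0\ltimes(W\oplus\mathbb R\zeta)$, which embeds in $\mathfrak j$ with $\zeta\mapsto\partial_w$. The isotropy algebra in $\mathfrak j^{\mathbb C}$ of the boundary point $(\tau,z,w)=(iI,0,0)$ is the sum of a Lagrangian $\Lambda_0$ and its stabilizer in degree zero. By the computation leading to (4), applied to $\rho_0$, this Lagrangian is positive.

The symplectic group is transitive on positive Lagrangians, so we may assume that $\Lambda=\Lambda_0$. Then $\mathfrak b$ vanishes at $(iI,0,0)$, and $\mathfrak q$ vanishes at $(iI,0,i)$. The orbit map through the latter point is the desired holomorphic map $\Phi$. The functions $\rho$ and $\rho_0\circ\Phi$ agree at the base point and transform by the same character. ∎

### 5.2 Continuation from the open orbits

We return to $X=G/H$ and assume that a connected amenable subgroup of $G$, with universal cover $P$, has an open orbit. By analyticity the union of the open orbits is dense. The results above apply to each of them, with $d$ the restriction of $d_X$.

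Let $\mathfrak n\subset\mathfrak u$ be the ideal of those $\xi$ for which $df(\xi)$ and $df(J\xi)$ vanish identically on $X$. Again by analyticity, this is the largest null ideal for every open orbit.

**Theorem 5.2.1.** *Let $\mathfrak n'/\mathfrak n$ be a layer. Then there is a holomorphic map from $X$ to the upper half-plane which is not annihilated by $\mathfrak n'$.*

*Proof.* By Theorem 4.2.2 the layer is spanned by the class of some $\zeta\in\mathfrak n'$. Using the metric of Lemma 2.1.1, define the real-analytic function
$$\phi:=|df(J\zeta)|^2$$
on $X$. It satisfies $\phi(gx)=e^{-2\chi(g)}\phi(x)$ for $g\in P$. By Theorem 4.2.2, on every open orbit $\phi$ is positive and $\rho:=\phi^{-1/2}$ is plurisuperharmonic. By continuity $\rho$ is plurisuperharmonic wherever $\phi>0$.

We claim that $\phi$ has no zeros. Otherwise take a holomorphic disc centered at a zero on which $\phi\not\equiv0$. There $\rho$ is the increasing limit of the superharmonic functions $\min(\rho,j)$, and so it is superharmonic. Its circular means therefore grow at most logarithmically as the radius tends to $0$. But $\phi=O(|t|^2)$ gives $\rho\ge c/|t|$, a contradiction.

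Thus $\rho$ is a positive, real-analytic, plurisuperharmonic function on $X$. After rescaling $\rho$ and $\zeta$, Proposition 5.1.1 gives $\rho=\rho_0\circ\Phi$ near a point of an open orbit. We shall continue the coordinate $w$ of $\Phi$ to $X$.

For $\eta\in\mathfrak p$ the function $\mu_\eta:=d\rho(J\eta)$ is real-analytic on $X$. On $\mathbb H_{m+1}$ write $z=\tau a+b$ with $a,b\in\mathbb R^m$, and put $c=\operatorname{Re}(w-a\cdot z)$. Differentiating $\rho_0$ gives
$$\mu_{T_\beta}=-2\beta\cdot a,\qquad\mu_{T'_\beta}=2\beta\cdot b,\qquad\mu_\delta=c .$$
For $\eta\in\mathfrak{sp}_{2m}$ the function $\mu_\eta$ is a quadratic form in $(a,b)$. This is immediate for the translations of $\tau$. It follows in general because their conjugates span $\mathfrak{sp}_{2m}$ and the group acts linearly on $(a,b)$.

The image of $\mathfrak p$ contains $\mathfrak{heis}$ and an element of $\delta+\mathfrak{sp}_{2m}$. Hence $a$, $b$ and $c$ extend real-analytically to $X$. Choose linear lifts of the $T_\beta$ and $T'_\beta$ to $\mathfrak p$, and define real-analytic matrix functions on $X$ by
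$$N\beta:=da(JT_\beta),\qquad N'\beta:=db(JT_\beta).$$
Near the base point $N=(\operatorname{Im}\tau)^{-1}$ and $\tau N=iI-N'$. By continuation, $N$ is symmetric and $da(T'_\beta)=\beta$ on all of $X$.

Suppose that $N\beta=0$ at some point, with $\beta\neq0$. The field $T_\beta$ preserves $\rho$, so the Levi form of $\rho$ on $T_\beta$ is a multiple of $\beta\cdot N\beta=0$. Since the Levi form is semidefinite, $T_\beta$ lies in its kernel. Cartan's formula, applied to the form $d\rho\circ J$, then gives $d\mu_{T_\beta}=0$ at this point. This contradicts $d\mu_{T_\beta}(T'_\beta)=-2|\beta|^2$. Hence $N$ is positive definite everywhere.

The local identities
$$\tau=(iI-N')N^{-1},\qquad w=c+i\rho+a\cdot(\tau a+b)$$
now extend $w$ to a real-analytic function on $X$. It is holomorphic by the identity principle. It satisfies $\operatorname{Im}w=\rho+a\cdot N^{-1}a>0$ and $dw(\zeta)=1$. ∎

### 5.3 The characterization

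**Theorem 5.3.1.** *Let $X$ be a real spherical homogeneous complex manifold and let $\pi:X\to D$ be its reduction by bounded holomorphic functions. Then $d_X(x,y)=0$ if and only if $\pi(x)=\pi(y)$. Moreover, there is a constant $C$ with*
$$\pi^*d_D\le d_X\le C\,\pi^*d_D .$$

*Proof.* The first inequality holds because $\pi$ is holomorphic. Let $\mathfrak d\subset\mathfrak p$ be the ideal of elements which act trivially on $D$. It contains $\mathfrak n$. If $\mathfrak d\cap\mathfrak u$ were larger than $\mathfrak n$, then Theorem 5.2.1, applied to a layer in $(\mathfrak d\cap\mathfrak u)/\mathfrak n$, would give a bounded holomorphic function not annihilated by $\mathfrak d$. Hence
$$\mathfrak d\cap\mathfrak u=\mathfrak n .$$

Let $x$ lie in an open $P$-orbit and let $P_1$ be the identity component of the stabilizer of $\pi(x)$ in $P$. This group is amenable, and $Z_1:=P_1\cdot x$ is open in the $\pi$-fiber through $x$.

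All eigenvalues of $\mathfrak p_1$ on $\mathfrak p/\mathfrak n$ are imaginary. On $\mathfrak p/\mathfrak d$ this holds because the isotropy groups of $\operatorname{Aut}(D)$ are compact. On $\mathfrak d/\mathfrak n$ it holds because this module embeds in $\mathfrak p/\mathfrak u$.

Now apply §4 to the universal cover of $P_1$, acting on $Z_1$ with the restriction of $d_X$. Let $\mathfrak u_1$ and $\mathfrak n_1$ be the corresponding ideals. Since $\mathfrak n\cap\mathfrak u_1$ is null, $\mathfrak u_1/\mathfrak n_1$ is a subquotient of $\mathfrak p/\mathfrak n$. It therefore contains no layer with $\chi\ne0$, and Theorem 4.2.2 gives $\mathfrak n_1=\mathfrak u_1$.

By Proposition 4.1.3, $d_X$ vanishes on $Z_1$. The fiber of $\pi$ is connected and is homogeneous under its stabilizer in $G$. Its null classes are thus open, and $d_X$ vanishes on the entire fiber. This proves the first assertion.

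Consequently $d_X$ descends to a $G$-invariant, locally Lipschitz distance on $D$. By homogeneity this distance is at most a multiple of the Bergman distance. Again by homogeneity, the Bergman distance is at most a multiple of $d_D$. ∎

**Corollary 5.3.2.** *On a real spherical homogeneous complex manifold the Kobayashi and Carathéodory pseudodistances have the same zeros. In particular, $d_X\equiv0$ if and only if every bounded holomorphic function on $X$ is constant.*

We close by noting where the method reaches its limit. Amenability guarantees, through (1), that each fiber $\Omega$ is a cone up to translation, and Proposition 3.3.1 pushes discs far into this cone. For a general group the fiber may be a tube over the interior of a parabola whose axis turns along the base. Such a tube contains no open cone, and we do not know a substitute for the lifting argument in that situation.

## References

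[B] A. Borel, *Linear algebraic groups*, 2nd ed., Springer, 1991.

[DN] J. Dorfmeister, K. Nakajima, The fundamental conjecture for homogeneous Kähler manifolds, *Acta Math.* 161 (1988), 23–70.

[G] B. Gilligan, On the Kobayashi pseudometric reduction of homogeneous spaces, *Canad. Math. Bull.* 31 (1988).

[HO] A. T. Huckleberry, E. Oeljeklaus, Homogeneous spaces from a complex analytic viewpoint, in: *Manifolds and Lie groups*, Progr. Math. 14, Birkhäuser, 1981, 159–186.

[K] S. Kobayashi, *Hyperbolic manifolds and holomorphic mappings*, Marcel Dekker, 1970.

[Kr] S. G. Krantz, The boundary behavior of the Kobayashi metric, *Rocky Mountain J. Math.* 22 (1992), 227–233.

[M] T. Matsuki, The orbits of affine symmetric spaces under the action of minimal parabolic subgroups, *J. Math. Soc. Japan* 31 (1979), 331–357.

[N] K. Nakajima, Homogeneous hyperbolic manifolds and homogeneous Siegel domains, *J. Math. Kyoto Univ.* 25 (1985), 269–291.

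[VGP] E. B. Vinberg, S. G. Gindikin, I. I. Pyatetskii-Shapiro, Classification and canonical realization of complex homogeneous bounded domains, *Trudy Moskov. Mat. Obshch.* 12 (1963), 359–388.

[W1] J. Winkelmann, The Kobayashi-pseudodistance on homogeneous manifolds, *Manuscripta Math.* 68 (1990), 117–134.

[W2] J. Winkelmann, *The classification of three-dimensional homogeneous complex manifolds*, Lecture Notes in Math. 1602, Springer, 1995.
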